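\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\secat}{{\sf secat}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\Gcat}{G\mbox{-}\cat}

\title[A short proof of the Farber--Oprea bounds]{A short proof of the Farber--Oprea bounds for sequential parametrized topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sequential parametrized topological complexity $\TC_r[p:E\to B]$ counts the continuous rules needed to steer a system through $r$ prescribed states when the external conditions are part of the input. For a bundle with structure group $G$, Farber and Oprea bounded this number in terms of the weak equivariant topological complexity of the fibre and the $G$-category of the bundle. We prove their theorem directly from the definitions, by writing down a motion planning algorithm whose domains of continuity are cut out by a single partition of unity. The normality assumptions of the original proof are weakened: it is enough, for example, that the base be normal. A finite model of the Klein bottle shows that they cannot be dropped altogether.
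\end{abstract}

\maketitle

\section{Introduction}

A robot is often required to visit several states in a given order, in surroundings which change from one task to the next. The possible surroundings form a space $B$, and the states available to the robot under the conditions $b\in B$ form the fibre over $b$ of a bundle $p:E\to B$. A motion planning algorithm receives $r$ points of one fibre and returns a path in that fibre passing through them. Usually several continuous rules are needed, and the least number of rules, minus one, is the {\it sequential parametrized topological complexity} $\TC_r[p:E\to B]$. It was introduced by D. Cohen, M. Farber and S. Weinberger \cite{CFW} for $r=2$, and by M. Farber and A. K. Paul \cite{FP} in general.

Suppose that $E=X\times_GP$ is built from a $G$-space $X$ and a principal $G$-bundle $\tau:P\to B$. M. Farber and J. Oprea \cite{FO} attached to these data the {\it weak equivariant topological complexities} $\TC^w_{r,G}(X;P)\le \TC^w_{r,G}(X)$, which we recall in \S\ref{sec2}. Their main result \cite[Theorem 8.1]{FO} says that the first of these determines $\TC_r[p:E\to B]$ up to an error not exceeding James' invariant $\Gcat[p:E\to B]$, see \cite{Ja}. Our purpose is to give a short proof of it, in the following form (Theorem \ref{thm:main}). Here $E^r_B$ is the space of $r$-tuples of points lying in a common fibre.

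\begin{theorem*}
Let $p:E=X\times_GP\to B$ be a locally trivial bundle such that $B$ or $E^r_B$ is normal. Then
$$\TC^w_{r,G}(X;P)\,\le\,\TC_r[p:E\to B]\,\le\,\Gcat[p:E\to B]+\TC^w_{r,G}(X;P).$$
\end{theorem*}

No generality is lost in comparison with \cite{FO}. Although the statement given there does not mention normality, its proof applies \cite[Theorem 5.1]{FO} to the tower $X^I\times P\to X^r\times P\to E^r_B$, and that theorem assumes every space of the tower to be normal. Some such assumption is necessary: Example \ref{ex:klein} is a bundle of finite spaces for which the upper bound is false. Under our alternative hypothesis, that $B$ is normal, the fibre and the group are arbitrary.

The difficulty lies in the upper bound. One has a cover by $m+1$ sets coming from the principal bundle and a cover by $n+1$ sets coming from the fibre. Their intersections give $(m+1)(n+1)$ rules, and this number must be brought down to $m+n+1$. In \cite{FO}, as in the earlier paper \cite[\S 3]{FGLO}, this is done by a lemma of J. Oprea and J. Strom \cite[Lemma 4.3]{OS}. That lemma rests in turn on an extension theorem of Ostrand type \cite{O,Dr}, which enlarges each of the two covers until it covers every point many times, and on a count of multiplicities. The classical proofs of product inequalities offer two other methods. That of R. Fox \cite{Fox} (see \cite[Theorem 1.37]{CLOT}, and \cite{ADS} for weak equivariant invariants) cuts the space into locally closed pieces, shows that they are separated, and thickens them using complete normality. The other (see \cite[Theorem 11]{Fa}) compares products of two partitions of unity, on sets indexed by pairs of subsets of $\{0,\dots,m\}$ and $\{0,\dots,n\}$.

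We replace all this by one instruction. Take a partition of unity $f_0,\dots,f_m$ for the charts of the bundle, scaled so that $\max_i f_i>n$, and {\it apply the $j$-th rule of the fibre in the first chart $i$ for which $f_i>j$}. Formula (\ref{eq:W}) is the open version of this instruction, and rules with the same value of $i+j$ then have disjoint domains. There is no induction, no enlargement of covers and no thickening, and nothing is required of the second cover except that it be open.

Taking the first available index and grouping by $i+j$ are ideas from Fox's argument, and the use of staggered levels is in the spirit of the trick of Kolmogorov which underlies \cite{O}. Our formulas (\ref{eq:down}) and (\ref{eq:up}) make explicit the pullback and the composition of sections used in \cite{FO}. What we have not seen elsewhere is the use of the index of one cover as a threshold for the other, and the counterexample.

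The proof of the theorem uses the exponential law for path spaces and one other standard fact: {\it if $U_0,\dots,U_m$ is an open cover of a normal space, then there are continuous functions $h_0,\dots,h_m\ge 0$ with sum $1$ such that $h_i$ vanishes outside $U_i$} \cite[Theorem 36.1]{Mu}.

\section{Parametrized and weak equivariant topological complexity}\label{sec2}

In this section we fix notation and recall the definitions from \cite{FP,FO}.

Let $G$ be a topological group, $X$ a $G$-space and $\tau:P\to B$ a locally trivial principal $G$-bundle, with all actions on the left. Let $p:E=X\times_GP=(X\times P)/G\to B$ be the associated bundle. Fix $r\ge2$ and points $0=t_1<\dots<t_r=1$ of $I=[0,1]$. We write $E^r_B\subset E^r$ and $E^I_B\subset E^I$ for the spaces of $r$-tuples and of paths contained in a single fibre, and $\pi:E^r_B\to B$ for the projection. Evaluation at $t_1,\dots,t_r$ gives maps
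$$\Pi_r:E^I_B\to E^r_B\qquad\mbox{and}\qquad\rho_r:X^I\to X^r.$$

The sectional category $\secat$ of a map is the least $k$ such that the target is covered by $k+1$ open sets over which the map has continuous sections. Here and below the value is $\infty$ if no such $k$ exists.

\begin{definition}
$\TC_r[p:E\to B]=\secat(\Pi_r)$ and $\Gcat[p:E\to B]=\secat(\tau)$.
\end{definition}

As usual, we regard a point $w\in P$ as a {\it frame}, i.e. as the homeomorphism
$$\hat w:X\to p^{-1}(\tau(w)),\qquad \hat wx=[x,w].$$
In local trivializations $G\times U$ of $P$ and $X\times U$ of $E$, the frame $w=(g,b)$ is the map $x\mapsto(g^{-1}x,b)$. Hence $\hat wx$ and $\hat w^{-1}e$ are jointly continuous in their arguments. We apply frames to tuples coordinatewise and to paths pointwise. These operations are again jointly continuous (for paths, by the exponential law), and they commute with evaluation. The same trivializations show that the map
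$$Q:X^r\times P\to E^r_B,\qquad Q(x,w)=\hat wx,$$
identifies $E^r_B$ with the orbit space $X^r\times_GP$: over $U$ both spaces are $X^r\times U$.

\begin{definition}
A {\it weak planner} over an open set $V\subset E^r_B$ is a continuous map $s:Q^{-1}(V)\to X^I$ such that $\rho_r(s(x,w))=x$. The number $\TC^w_{r,G}(X;P)$ is the least $n$ such that $E^r_B$ is covered by $n+1$ open sets admitting weak planners. The number $\TC^w_{r,G}(X)$ is the least $n$ such that $X^r$ is covered by $n+1$ open $G$-invariant sets admitting continuous sections of $\rho_r$, not necessarily equivariant.
\end{definition}

A weak planner is the first component of a section of $\rho_r\times1:X^I\times P\to X^r\times P$ over $Q^{-1}(V)$, so these are exactly the invariants of \cite[\S7]{FO}. A section $s$ of $\rho_r$ over an invariant open set $A\subset X^r$ gives the weak planner $(x,w)\mapsto s(x)$ over $A\times_GP$. Therefore
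\begin{equation}\label{eq:compare}
\TC^w_{r,G}(X;P)\le\TC^w_{r,G}(X).
\end{equation}

\section{A covering lemma}\label{sec3}

The following Lemma supplies the domains of our motion planning algorithm.

\begin{lemma}\label{lm:cover}
Let $V_0,\dots,V_n$ be an open cover of a space $Y$, and let $f_0,\dots,f_m:Y\to\R$ be continuous functions with $\max_if_i(y)>n$ for every $y\in Y$. Then the open sets
\begin{equation}\label{eq:W}
W_{ij}=\{y\in V_j\,;\ f_i(y)>j\ \mbox{ and }\ f_l(y)<j+1\mbox{ for all }l<i\},
\end{equation}
where $0\le i\le m$ and $0\le j\le n$, cover $Y$, and those with a given value of $i+j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Given $y\in Y$, choose $j$ with $y\in V_j$ and take the least $i$ with $f_i(y)>j$. Then $y\in W_{ij}$.

If $i+j=i'+j'$ and $i<i'$, then $j'+1\le j$. Hence $f_i>j$ on $W_{ij}$, whereas $f_i<j'+1\le j$ on $W_{i'j'}$.
\end{proof}

\section{The lower and upper bounds}\label{sec4}

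We can now prove the theorem of Farber and Oprea.

\begin{theorem}\label{thm:main}
Let $p:E=X\times_GP\to B$ be the bundle associated with a locally trivial principal $G$-bundle $\tau:P\to B$, and let $r\ge 2$. Then
\begin{equation}\label{eq:lower}
\TC^w_{r,G}(X;P)\,\le\,\TC_r[p:E\to B].
\end{equation}
If $B$ or $E^r_B$ is normal, then also
\begin{equation}\label{eq:upper}
\TC_r[p:E\to B]\,\le\,\Gcat[p:E\to B]+\TC^w_{r,G}(X;P).
\end{equation}
\end{theorem}

\begin{proof}
If $\sigma$ is a continuous section of $\Pi_r$ over an open set $V$, then
\begin{equation}\label{eq:down}
s(x,w)=\hat w^{-1}\sigma(\hat wx)
\end{equation}
is a weak planner over $V$. This proves (\ref{eq:lower}).

For (\ref{eq:upper}) we may assume that $m=\Gcat[p:E\to B]$ and $n=\TC^w_{r,G}(X;P)$ are finite. Choose an open cover $U_0,\dots,U_m$ of $B$ with sections $\phi_i:U_i\to P$ of $\tau$, and an open cover $V_0,\dots,V_n$ of $E^r_B$ with weak planners $s_j$. Under either hypothesis there is a partition of unity $h_0,\dots,h_m$ on $E^r_B$ with $h_i=0$ outside $\pi^{-1}(U_i)$; when $B$ is normal we pull it back from $B$. The functions $f_i=(m+1)(n+1)h_i$ satisfy $\max_if_i\ge n+1$, so Lemma \ref{lm:cover} applies to $Y=E^r_B$.

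For $y\in W_{ij}$ we have $f_i(y)>0$, so $\pi(y)\in U_i$ and the frame $w=\phi_i(\pi(y))$ is defined. Moreover $Q(\hat w^{-1}y,w)=y\in V_j$. We may therefore put
\begin{equation}\label{eq:up}
\sigma_{ij}(y)=\hat w\,s_j(\hat w^{-1}y,\,w),\qquad w=\phi_i(\pi(y)).
\end{equation}
The map $\sigma_{ij}:W_{ij}\to E^I_B$ is continuous and $\Pi_r(\sigma_{ij}(y))=\hat w\hat w^{-1}y=y$. For each $k$ the sections $\sigma_{ij}$ with $i+j=k$ have disjoint open domains, so together they form a continuous section of $\Pi_r$ over $W_k=\bigcup_{i+j=k}W_{ij}$. The sets $W_0,\dots,W_{m+n}$ cover $E^r_B$, and hence $\TC_r[p:E\to B]\le m+n$.
\end{proof}

\begin{remark}
Combining (\ref{eq:upper}) with (\ref{eq:compare}) we get, under the same hypothesis, the estimate stated in the introduction of \cite{FO}:
\begin{equation}\label{eq:upper2}
\TC_r[p:E\to B]\,\le\,\Gcat[p:E\to B]+\TC^w_{r,G}(X).
\end{equation}
\end{remark}

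We end by showing that (\ref{eq:upper2}), and with it (\ref{eq:upper}), can fail if no separation axiom is assumed. The bundle is a finite model of the Klein bottle considered in \cite[Example 8.3]{FO}. Step (a) below is the argument by which K. Tanaka \cite[\S3]{Ta} computed the topological complexity of the four-point circle; he also observed that the usual product inequalities fail for this space.

\begin{example}\label{ex:klein}
Let $L$ be Khalimsky's digital line, obtained from $\R$ by collapsing each open interval $(2k,2k+2)$ to the point $2k+1$. It is a path-connected space with underlying set $\Z$. The odd points are open, and the smallest neighbourhood of an even point $a$ is $\{a-1,a,a+1\}$. Put
$$X=B=L/4\Z,\qquad P=L/8\Z,$$
and let $G=\Z/2$ act on $X$ by $x\mapsto-x$ and on $P$ by $w\mapsto w+4$. The projections $L\to X$ and $\tau:P\to B$ are coverings, trivial over the open sets $N_0=\{3,0,1\}$ and $N_2=\{1,2,3\}$. In particular $X$ is not contractible, and $\Gcat[p:E\to B]\le1$ for $E=X\times_GP$. The map $p$ is a Hurewicz fibration, since a homotopy can be lifted to the covering $P$ while the $X$-coordinate is kept constant.

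Each $N_a$ is $G$-invariant. It is also contractible, by the homotopy which is the identity for $t<1$ and has constant value $a$ for $t=1$. Hence the four invariant open sets $N_z=N_{z_1}\times N_{z_2}$, where $z=(z_1,z_2)\in\{0,2\}^2$, are contractible and so admit sections of $\rho_2$. They cover $X^2$, and we obtain
$$\Gcat[p:E\to B]+\TC^w_{2,G}(X)\le1+3=4.$$

We claim that $\TC_2[p:E\to B]\ge5$. For $z\in\{0,2\}^2$ and $b\in\{0,2\}\subset B$ put $\langle z,b\rangle=Q(z,w)$, where $\tau(w)=b$; both choices of $w$ give the same point, because $G$ fixes $z$. Let $V\subset E^2_B$ be an open set with a section of $\Pi_2$, and let $s$ be the weak planner (\ref{eq:down}). Note that $s(gx,gw)=g\,s(x,w)$ for $g\in G$, and that
$$\langle z,b\rangle\in V\quad\mbox{implies}\quad N_z\times\tau^{-1}(N_b)\subset Q^{-1}(V).$$

(a) {\it The set $V$ cannot contain $\langle z,b\rangle$ and $\langle z',b'\rangle$ with $z\ne z'$.} Otherwise $x\mapsto s(x,1)$ would be a section of $\rho_2$ over $N_z\cup N_{z'}$. This set contains $X\times\{1\}$ or $\{1\}\times X$, and so $X$ would be contractible.

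(b) {\it If $z=(0,2)$ or $z=(2,0)$, then $V$ cannot contain both $\langle z,0\rangle$ and $\langle z,2\rangle$.} Otherwise the paths $\gamma_w=s(z,w)$ would be defined for all $w\in P$ and would satisfy $\gamma_{w+4}=-\gamma_w$. Reversing them if necessary, we may assume that they run from $0$ to $2$. Lift them to paths in $L$ starting at $0$. By homotopy lifting, the endpoint $d(w)$ is a continuous function from the connected space $P$ to the discrete subspace $2+4\Z$ of $L$. It is therefore a nonzero constant. But uniqueness of lifts gives $d(w+4)=-d(w)$, a contradiction.

Consider the four points $\langle z,0\rangle$ together with $\langle(0,2),2\rangle$ and $\langle(2,0),2\rangle$. By (a) and (b), the set $V$ contains at most one of these six points. Thus at least six such sets are needed to cover $E^2_B$, which proves the claim.
\end{example}

\end{document}
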